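\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\diag}{diag}

\title[Continua of belief propagation fixed points]{Continua of belief propagation fixed points in three-state and Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fixed points of belief propagation are used to approximate marginals and partition functions in statistics, coding theory and statistical physics. Watanabe recently proved that every positive pairwise model with two states has finitely many of them. We show that this fails for every larger alphabet: already with three states, any nonempty compact real algebraic set occurs as the set of global minimizers of the Bethe free energy. We also construct a circle of fixed points for the ferromagnetic Potts model with constant coupling, external fields and $q\geq 90$ states.
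\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite connected simple graph with at least one edge. A \emph{model} on $G$ consists of a finite set of states $\Omega_i$ and a \emph{field} $h_i\in\R_{>0}^{\Omega_i}$ for each vertex $i$, and a matrix $A_{ij}=A_{ji}^T\in\R_{>0}^{\Omega_i\times\Omega_j}$ for each edge $ij$. It is a \emph{$q$-state model} if $|\Omega_i|=q$ for all $i$. Each edge gives two \emph{arcs} $j\to i$ and $i\to j$. To a collection of \emph{messages} $m_{j\to i}\in \R_{>0}^{\Omega_i}$ one associates the \emph{cavity vectors}
\[
X_{j\to i}(s):=h_j(s)\prod_{l\sim j,\ l\neq i}m_{l\to j}(s),\qquad s\in\Omega_j .
\]
The messages form a \emph{fixed point of belief propagation} (BP) if
\begin{equation}\label{bp}
m_{j\to i}\ \propto\ A_{ij}X_{j\to i}\qquad\text{for every arc } j\to i.
\end{equation}
Fixed points are counted up to rescaling each message. The \emph{beliefs} of a fixed point are the probability distributions
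\[
b_i(s)\propto h_i(s)\prod_{j\sim i}m_{j\to i}(s),\qquad b_{ij}(s,s')\propto X_{i\to j}(s)A_{ij}(s,s')X_{j\to i}(s').
\]

Beliefs serve as approximations to the marginals of the distribution proportional to $\prod_i h_i(s_i)\prod_{ij}A_{ij}(s_i,s_j)$, and they are exact on trees \cite{Pearl}. By a theorem of Yedidia, Freeman and Weiss \cite{YFW}, they are the interior critical points of the \emph{Bethe free energy}, whose definition we recall in Section~\ref{stoch}. On a graph with cycles there may be many fixed points. One can compute them by homotopy continuation \cite{KMCP}, or constrain them by an index formula \cite{WF}, but both methods concern isolated solutions. This leads to the following question.

\begin{problem}[Finiteness]\label{finite}
For which $q$ does every $q$-state model have only finitely many BP fixed points?
\end{problem}

The difficulty is that no genericity is assumed. The binary case, which is the Ising model with arbitrary couplings and fields, was settled only recently.

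\begin{theorem}[{\cite[Theorem A]{Wa}}]\label{binary}
Every $2$-state model has finitely many BP fixed points.
\end{theorem}

Watanabe proves this even for admissible complex fixed points. In this paper we settle the remaining cases of Problem~\ref{finite} by means of the following universality theorem.

\begin{theorem}\label{universal}
Let $q\geq3$, and let $Z\subset\R^k$ be a nonempty compact real algebraic set. There is a $q$-state model on a graph of maximum degree three, together with a polynomial bijection, with affine linear inverse, from $Z$ onto the set of global minimizers of its Bethe free energy. Each of these minimizers is the collection of beliefs of a BP fixed point.
\end{theorem}

Taking $Z$ to be a circle and using Theorem~\ref{binary}, we see that \emph{the answer to Problem~\ref{finite} is $q\leq 2$}.

The matrices in the proof of Theorem~\ref{universal} are singular. One might therefore hope to recover finiteness for nonsingular interactions, or at least for the closest relative of the Ising model. This is the \emph{ferromagnetic Potts model} with coupling $K>0$, in which $A_{ij}(s,s')=\exp(K\delta_{ss'})$ on every edge and the fields are arbitrary. Our second result shows that finiteness fails here too.

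\begin{theorem}\label{potts}
Let $q\geq 90$. There are a graph $G$ and a number $K_0$ with the following property. For every $K\geq K_0$, there are fields for which the set of BP fixed points of the ferromagnetic $q$-state Potts model on $G$ with coupling $K$ contains a circle.

The same holds with a homeomorphic copy of any nonempty compact real algebraic set $Z$ in place of the circle, provided that $q$ is large enough in terms of $Z$.
\end{theorem}

We have not optimized the number $90$. Our methods do not decide finiteness for Potts models with few states, for instance with $q=3$.

Theorem~\ref{universal} is proved with Bayesian networks that are allowed to have directed cycles. Such a network has two useful properties:
\begin{enumerate}
\item Messages directed against the arrows may be taken constant, as in Pearl's algorithm without evidence \cite{Pearl}.
\item The Bethe free energy is a sum of relative entropies.
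\end{enumerate}
It follows that the minimizers are the solutions of a circuit of noisy gates. The circuit is built from Bernstein polynomials, a standard tool for simulating a function with coin flips (see, e.g., \cite{GS}). Each gate is a $2\times2\times2$ tensor of nonnegative rank at most three; such tensors are studied in \cite{SM}. The implicit function theorem compensates exactly for the noise.

For Theorem~\ref{potts}, we first add states so that no edge loses information along a given family of fixed points. We then replace each edge by a path of Potts edges. This step uses products of elementary nonnegative matrices, which are familiar from the embedding problem for Markov chains \cite{Jo}.

\medskip

Section~\ref{stoch} describes the minimizers of the Bethe free energy of a stochastic model. In Section~\ref{three}, we construct the circuits and prove Theorem~\ref{universal}. Section~\ref{sec_potts} contains the proof of Theorem~\ref{potts}.

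\section{Stochastic models and families of fixed points}\label{stoch}

Throughout, $d_i$ is the degree of the vertex $i$, $\mathbf 1$ is a vector of ones, and $J=\mathbf 1\mathbf 1^T$.

\subsection{The Bethe free energy of a stochastic model}
Consider all collections $b=(b_i,b_{ij})$ of probability distributions on the sets $\Omega_i$ and $\Omega_i\times\Omega_j$ such that $b_{ij}$ has marginals $b_i$ and $b_j$. They form a polytope. The Bethe free energy is the function on this polytope given by
\[
F(b)=\sum_{ij}\sum_{s,s'}b_{ij}(s,s')\log\frac{b_{ij}(s,s')}{A_{ij}(s,s')}
-\sum_i\sum_s b_i(s)\big(\log h_i(s)+(d_i-1)\log b_i(s)\big),
\]
with $0\log 0=0$.

\begin{definition}
Orient the edges of $G$, allowing directed cycles, and let $\pa(i)$ be the set of parents of $i$. The model is \emph{stochastic} for this orientation if
\[
P_i\big(s\mid (s_j)_{j\in\pa(i)}\big):=h_i(s)\prod_{j\in\pa(i)}A_{ij}(s,s_j)
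\]
sums to $1$ over $s\in\Omega_i$, for every $i$ and every choice of the states $s_j$.
\end{definition}

\begin{proposition}\label{minimizers}
For a stochastic model, consider the following equations in probability vectors $b_i$:
\begin{equation}\label{forward}
b_i(s)=h_i(s)\prod_{j\in\pa(i)}(A_{ij}b_j)(s).
\end{equation}
Suppose that they have a solution. Then:
\begin{enumerate}
\item the global minimizers of $F$ are exactly the solutions of \eqref{forward}, completed by
\begin{equation}\label{edge}
b_{ij}(s,s')=h_i(s)A_{ij}(s,s')b_j(s')\prod_{l\in\pa(i)\setminus\{j\}}(A_{il}b_l)(s),\qquad j\in\pa(i);
\end{equation}
\item each minimizer is the collection of beliefs of the BP fixed point
\begin{equation}\label{messages}
m_{j\to i}=A_{ij}b_j,\qquad m_{i\to j}=\mathbf 1,\qquad j\in\pa(i),
\end{equation}
and these messages satisfy \eqref{bp} with equality.
\end{enumerate}
\end{proposition}

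\begin{proof}
Let $b$ be a point of the polytope, and put $k_i=|\pa(i)|$. Define two probability distributions on $\Omega_i\times\prod_{j\in\pa(i)}\Omega_j$ by
\[
\beta_i=b_i(s)^{1-k_i}\prod_{j\in\pa(i)}b_{ij}(s,s_j),\qquad
\pi_i=P_i\big(s\mid(s_j)\big)\prod_{j\in\pa(i)}b_j(s_j),
\]
where $\beta_i=0$ if $b_i(s)=0$. The $(s,s_j)$-marginal of $\beta_i$ is $b_{ij}$. Hence the relative entropy $\sum\beta_i\log(\beta_i/\pi_i)$ equals
\[
\sum_{j\in\pa(i)}\Big(\sum b_{ij}\log\frac{b_{ij}}{A_{ij}}-\sum b_j\log b_j\Big)-\sum b_i\log h_i+(1-k_i)\sum b_i\log b_i .
\]
The vertex $i$ is a parent of $d_i-k_i$ vertices, so these expressions add up to $F(b)$. Thus $F(b)\geq0$, with equality if and only if $\beta_i=\pi_i$ for all $i$. In that case, taking marginals gives \eqref{forward} and \eqref{edge}.

Conversely, let $(b_i)$ solve \eqref{forward}, and define $b_{ij}$ by \eqref{edge}. Then $b_{ij}$ is a marginal of $\pi_i$, and its own marginals are $b_i$ and $b_j$. Under $\pi_i$ the states $s_j$ are conditionally independent given $s$, so $\beta_i=\pi_i$. This proves (1).

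For the messages \eqref{messages} and $j\in\pa(i)$, equation \eqref{forward} gives $X_{j\to i}=b_j$. Moreover,
\[
(A_{ji}X_{i\to j})(s')=\sum_s h_i(s)A_{ij}(s,s')\prod_{l\in\pa(i)\setminus\{j\}}(A_{il}b_l)(s)=1
\]
because the model is stochastic. So \eqref{bp} holds with equality on both arcs, and the beliefs are given by \eqref{forward} and \eqref{edge}.
\end{proof}

\subsection{Families and examples}

\begin{definition}\label{family}
Let $Z$ be a compact space. A \emph{family over $Z$} in a model is a collection of continuous positive messages $m_\alpha(t)$, $t\in Z$, indexed by the arcs $\alpha$, such that $m_{j\to i}(t)=A_{ij}X_{j\to i}(t)$ for all arcs and all $t$, and such that the vertex beliefs determine $t$. The family is \emph{normalized} if for each arc $\alpha$ there is a positive vector $a_\alpha$ with $a_\alpha^TX_\alpha(t)=1$ for all $t$.
\end{definition}

Since $Z$ is compact, a family embeds it in the set of BP fixed points.

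\begin{example}\label{ex_stochastic}
In a stochastic model, the messages \eqref{messages} form a family over the solution set of \eqref{forward}. This family is normalized. Indeed, for $j\in\pa(i)$ we can take $a_{j\to i}=\mathbf1$, and we can take any row of $A_{ji}$ as $a_{i\to j}^T$.
\end{example}

\begin{example}\label{clock}
With five states, a discretization of the classical plane rotator already gives a continuum. Let $G$ be the complete graph on five vertices. Take as states the angles $\theta\in\frac{2\pi}{5}\mathbb Z/2\pi\mathbb Z$, and put
\[
h_i=\mathbf 1,\qquad A_{ij}(\theta,\theta')=\tfrac{8}{55}\big(1+\tfrac{44}{51}\cos(\theta-\theta')\big).
\]
For $t\in\R/2\pi\mathbb Z$, let every message be $1+\frac12\cos(\theta-t)$. Every cavity vector is then
\[
\big(1+\tfrac12\cos(\theta-t)\big)^3=\tfrac{11}{8}+\tfrac{51}{32}\cos(\theta-t)+\tfrac38\cos2(\theta-t)+\tfrac1{32}\cos3(\theta-t).
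\]
A trigonometric polynomial of degree at most four has the same average over the five angles as over the circle. Hence $A_{ij}$ sends the cavity vector to
\[
\tfrac{8}{11}\big(\tfrac{11}{8}+\tfrac{22}{51}\cdot\tfrac{51}{32}\cos(\theta-t)\big)=1+\tfrac12\cos(\theta-t).
\]
The vertex beliefs are proportional to $(1+\frac12\cos(\theta-t))^4$, so they determine $t$. We obtain a family over the circle, normalized by $a_\alpha=\frac{8}{55}\mathbf1$.
\end{example}

\begin{remark}\label{split}
One can enlarge $\Omega_i$ by \emph{splitting} a state $s$ into $r$ copies. Each copy receives the field $h_i(s)/r$ and, in each matrix $A_{ij}$, the row of $s$. A family gives a family in the new model, by repeating the corresponding coordinate of each message. A stochastic model remains stochastic, and the solutions of \eqref{forward} correspond bijectively, with $b_i(s)$ divided equally among the copies.
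\end{remark}

\section{Universality with three states}\label{three}

In this section, we realize the zero set of an inward pointing polynomial vector field on a cube as the solution set of \eqref{forward}. Theorem~\ref{universal} then follows from Proposition~\ref{minimizers}.

\subsection{Gates and circuits}
A \emph{gate} with $r\in\{1,2\}$ inputs consists of numbers $\kappa_1,\kappa_2,\kappa_3\in[0,1]$ and nonzero affine functions $u_{s,l}:[0,1]\to\R_{\geq0}$, for $1\le s\le 3$ and $1\le l\le r$, such that the three products $u_s=\prod_l u_{s,l}(x_l)$ sum to $1$. The gate \emph{computes} the function $\gamma=\sum_s\kappa_su_s$. We use the following four gates, where $0<\mu<1$:
\[
\begin{array}{c|ccc|c}
\gamma&u_1&u_2&u_3&(\kappa_1,\kappa_2,\kappa_3)\\ \hline
x&1-x&x/2&x/2&(0,1,1)\\
1-x&1-x&x/2&x/2&(1,0,0)\\
xy&(1-x)\cdot1&x(1-y)&xy&(0,0,1)\\
\mu x+(1-\mu)y&x(\mu+(1-\mu)y)&(1-\mu x)(1-y)&(1-x)y&(1,0,1-\mu)
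\end{array}
\]
We call them the identity, negation, product and mixture gates.

A gate is \emph{positive} if all $u_{s,l}$ are positive on $[0,1]$ and all $\kappa_s$ lie in $(0,1)$. For $0<\delta<\frac12$, put $\nu(x)=\delta+(1-2\delta)x$. The \emph{$\delta$-noisy version} of a gate has data $\nu(\kappa_s)$ and $u_{s,l}\circ\nu$. It is a positive gate, and it computes $\nu\big(\gamma(\nu(x_1),\ldots,\nu(x_r))\big)$.

A \emph{circuit} is a finite set of \emph{wires}, each of which is the output of exactly one gate. The inputs of the gates are again wires, and the wires incident to a given gate are distinct. Feedback is allowed. A \emph{solution} assigns a value in $[0,1]$ to each wire so that every gate computes its output from its inputs.

A connected circuit of positive gates defines a model with one vertex for each wire and one for each gate. Wires have states $\{0,1\}$, gates have states $\{1,2,3\}$, and all fields equal $\mathbf1$. The edge from the $l$-th input to a gate carries the matrix with entries $u_{s,l}(x)$, $x\in\{0,1\}$. The edge from the gate to its output carries the entry $\kappa_s$ for the output state $1$, and $1-\kappa_s$ for the output state $0$.

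This model is stochastic for the indicated orientation. Write $p_w=b_w(1)$ for a wire $w$. Since the $u_{s,l}$ are affine, equation \eqref{forward} at a gate says that its belief is $(u_1,u_2,u_3)$ evaluated at the values $p_w$ of its inputs. Equation \eqref{forward} at the output wire then says that the gate computes its output. Thus \emph{the solutions of \eqref{forward} are the solutions of the circuit}.

\subsection{Exact computation with noisy gates}

\begin{lemma}\label{circuit}
Let $f_i,g_i$, for $1\le i\le k$, be real polynomials in $p=(p_1,\ldots,p_k)$ that are positive on $[0,1]^k$. There is a connected circuit of positive gates, with distinguished wires $w_1,\ldots,w_k$, such that:
\begin{enumerate}
\item each wire is an input of at most two gates;
\item reading the values of $w_1,\ldots,w_k$ is a bijection, with polynomial inverse, from the solutions of the circuit to
\[
\{p\in[0,1]^k\mid (1-p_i)f_i(p)=p_ig_i(p)\text{ for all }i\}.
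\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in\{0,\ldots,N\}^k$, put $B_e=\prod_l p_l^{e_l}(1-p_l)^{N-e_l}$. These polynomials form a basis of the polynomials of degree at most $N$ in each variable. The coefficient of $\prod_l\binom{N}{e_l}\cdot B_e$ in a monomial $p^a$ is $\prod_l\binom{e_l}{a_l}/\binom{N}{a_l}=(e/N)^a+O(1/N)$, uniformly in $e$. So we can fix $N\geq1$ such that
\[
f_i=\sum_e f_{i,e}B_e,\qquad g_i=\sum_e g_{i,e}B_e,\qquad\text{with all } f_{i,e},\,g_{i,e}>0 .
\]

Fix $i$. Each of the polynomials
\[
p_i,\qquad 1-(1-p_i)(1-B_e),\qquad p_i(1-B_e)
\]
is computed by a tree of product and negation gates whose leaves are labelled by variables. Give the last two kinds positive weights $\lambda=(\lambda_e^+,\lambda_e^-)_e$ of sum less than $1$, and give $p_i$ the remaining weight. A chain of mixture gates, whose parameters depend smoothly on $\lambda$, computes the weighted average
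\begin{equation}\label{average}
p_i+\sum_e\lambda^+_e(1-p_i)B_e-\sum_e\lambda_e^-p_iB_e .
\end{equation}
Do this for every $i$. Then feed all leaves labelled $p_l$ from a wire $w_l$ through a binary tree of identity gates, so that each leaf has its own wire.

Now replace every gate by its $\delta$-noisy version. The $i$-th output becomes a polynomial $\Phi_i(\lambda,\delta)$ in the values $p_l$ of the wires $w_l$. Let $\mathcal V_i$ be the space of polynomials of degree at most $N+1$ in $p_i$ and at most $N$ in each other variable. Since $\nu$ is affine, the noise does not raise these degree bounds. Hence $\Phi_i$ is a smooth map with values in $\mathcal V_i$, and the same formulas define it for $\delta$ in a neighborhood of $0$.

At $\delta=0$ this map is given by \eqref{average}. The polynomials $(1-p_i)B_e$ and $p_iB_e$ span $\mathcal V_i$, so its derivative in $\lambda$ is surjective. Fix $\varepsilon>0$ so small that $\lambda^+_e=\varepsilon f_{i,e}$ and $\lambda_e^-=\varepsilon g_{i,e}$ are admissible weights for every $i$. By the implicit function theorem, for all small $\delta>0$ there are nearby admissible weights $\lambda^{(i)}$ with
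\[
\Phi_i(\lambda^{(i)},\delta)=p_i+\varepsilon\big((1-p_i)f_i-p_ig_i\big)
\]
as polynomials. Fix such a $\delta$, and close the circuit by declaring the $i$-th output to be the wire $w_i$. In a solution, the values of all wires are polynomials in $p$, and the only remaining conditions are $p_i=\Phi_i(\lambda^{(i)},\delta)(p)$. The circuit is connected because each $B_e$ involves every variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
After an affine change of coordinates, $Z\subset(0,1)^k$. Write $Z=\{P=0\}$, where $P$ is a sum of squares of polynomials, and choose $z\in Z$. Put
\[
f_i=z_iP+p_i,\qquad g_i=(1-z_i)P+1-p_i .
\]
These polynomials are positive on the closed cube, since $P>0$ on its boundary. We have
\[
(1-p_i)f_i-p_ig_i=P(p)(z_i-p_i),
\]
and the common zero set of these $k$ polynomials is $Z\cup\{z\}=Z$.

Take the circuit of Lemma~\ref{circuit} and its stochastic model. The graph has maximum degree three, and each vertex has at most three states. By Remark~\ref{split}, we can arrange that each vertex has exactly $q$ states. The solutions of \eqref{forward} are then parametrized polynomially by $Z$, and the point of $Z$ is an affine function of the beliefs at $w_1,\ldots,w_k$. The edge beliefs \eqref{edge} are polynomials in the vertex beliefs. Proposition~\ref{minimizers} now gives the theorem.
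\end{proof}

\begin{remark}
Summing over the state of each gate turns the model of a circuit into a factor graph with binary variables and positive factors of at most three arguments. The messages into the wires still form a fixed point. So Theorem~\ref{binary} also fails for binary variables once interactions of order three are allowed.
\end{remark}

\section{Application to the Potts model}\label{sec_potts}

We prove Theorem~\ref{potts} in three steps.
\begin{enumerate}
\item Add states so that, along the family, each cavity vector can be recovered linearly from the message that it produces.
\item Show that each edge matrix then acts on the cavity vectors as a product of Potts matrices and diagonal matrices.
\item Replace each edge by the corresponding path.
\end{enumerate}

\subsection{Faithful families}
Call a family \emph{faithful} if, for every arc $\alpha$, each coordinate of $X_\alpha$ is a linear combination of the coordinates of $m_\alpha$, as functions on $Z$. In that case $A_{ij}$ is injective on the linear span of $\{X_{j\to i}(t)\mid t\in Z\}$. Splitting states preserves faithfulness.

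We say that an arc $j\to i$ \emph{follows} the arcs $l\to j$ with $l\neq i$. Given a family and an arc $\alpha$, consider the chains $\alpha_1,\ldots,\alpha_\ell=\alpha$, with $\ell\geq1$, in which each arc follows the previous one. Let $\mathcal C_\alpha$ be the finite set of functions on $Z$ that occur as a coordinate of $X_{\alpha_1}$ for such a chain. For $\varphi\in\mathcal C_\alpha$, let $\ell(\varphi,\alpha)$ be the least possible length of the chain.

\begin{lemma}\label{padding}
Suppose that a model on $G$ has a normalized family over $Z$. Then there is a model on $G$ with a faithful family over $Z$, in which the vertex $i$ has $|\Omega_i|+N_i$ states, where $N_i=2\sum_{j\sim i}|\mathcal C_{j\to i}|$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so small that all matrices $A_{ij}-\eta\,a_{i\to j}a_{j\to i}^T$ have positive entries, and put $c=1+\eta$. Let $\varepsilon>0$ be a further small parameter.

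At the vertex $i$, add two states $(\alpha,\varphi,\pm)$ for each arc $\alpha$ ending at $i$ and each $\varphi\in\mathcal C_\alpha$. Give each new state the field $\eta/(N_ic^{d_i-1})$. Extend $m_\alpha$ to a vector $m'_\alpha$ by
\[
m'_\alpha(\alpha,\varphi,\pm)=c\big(1\pm\varepsilon^{\ell(\varphi,\alpha)}\varphi\big),\qquad
m'_\alpha(\beta,\varphi,\pm)=c\quad\text{for }\beta\neq\alpha .
\]
The new cavity vector $X'_{j\to i}$ agrees with $X_{j\to i}$ on the old states. On the new states of $j$ it is
\begin{equation}\label{newcavity}
X'_{j\to i}(\beta,\varphi,\pm)=\frac{\eta}{N_j}\cdot
\begin{cases}
1&\text{if }\beta=(i\to j),\\
1\pm\varepsilon^{\ell(\varphi,\beta)}\varphi&\text{otherwise.}
\end{cases}
\end{equation}
These new coordinates sum to $\eta$. Consider the following matrix, written in blocks of old and new states:
\[
A^0_{ij}=\begin{pmatrix}A_{ij}-\eta\,a_{i\to j}a_{j\to i}^T&a_{i\to j}\mathbf1^T\\ \mathbf1a_{j\to i}^T&\mathbf1\mathbf1^T\end{pmatrix}.
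\]
Since $a_{j\to i}^TX_{j\to i}=1$, it sends $X'_{j\to i}$ to $(m_{j\to i},c\mathbf1)$.

Let $\alpha=(j\to i)$, $\varphi\in\mathcal C_\alpha$ and $\ell=\ell(\varphi,\alpha)$. There is a constant row vector $e_\varphi$, with entries $O(\varepsilon)$ for fixed $\eta$, such that $e_\varphi X'_\alpha=\varepsilon^\ell\varphi$. Indeed, if $\ell=1$, take $\varepsilon$ times a coordinate functional. If $\ell>1$, then $\alpha$ follows an arc $\beta$ with $\ell(\varphi,\beta)=\ell-1$. In this case take $\varepsilon N_j/(2\eta)$ times the difference of the coordinates $(\beta,\varphi,+)$ and $(\beta,\varphi,-)$.

Let $R_{j\to i}$ be the matrix with rows $\pm c\,e_\varphi$ at the states $(\alpha,\varphi,\pm)$, and with zero rows elsewhere. Put
\[
A'_{ij}=A^0_{ij}+R_{j\to i}+R_{i\to j}^T .
\]
Then $A'_{ji}=(A'_{ij})^T$. The nonzero rows of $R_{i\to j}$ come in opposite pairs, and by the first case of \eqref{newcavity} the vector $X'_{j\to i}$ takes equal values on each pair. Hence $R_{i\to j}^TX'_{j\to i}=0$, and therefore $A'_{ij}X'_{j\to i}=m'_{j\to i}$.

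For small $\varepsilon$, all matrices and messages are positive. The restrictions of the vertex beliefs to the old states are unchanged up to scale, so they still determine $t$. Finally, the coordinates of $m'_\alpha$ span the constants and all functions in $\mathcal C_\alpha$. We have $\mathcal C_\beta\subset\mathcal C_\alpha$ whenever $\alpha$ follows $\beta$. So, by \eqref{newcavity}, this span contains every coordinate of $X'_\alpha$.
\end{proof}

\subsection{Products of Potts matrices}
Let $\Pi_\tau=I+\tau^2J$, a matrix of size $q\times q$. For $\tau>0$, it is $\tau^2$ times the Potts matrix with coupling $K=\log(1+\tau^{-2})$.

\begin{lemma}\label{product}
Let $A$ be a $q\times q$ matrix with positive entries, having at most $Q$ distinct rows and at most $Q$ distinct columns, where $q\geq 2Q$. Let $V,V'\subset\R^q$ be subspaces with $V\cap\ker A^T=0$ and $V'\cap\ker A=0$. Then there is an integer $r\geq1$ such that, for all sufficiently small $\tau>0$, some product
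\[
\widetilde A=D_0\Pi_\tau D_1\Pi_\tau\cdots\Pi_\tau D_r,
\]
where the $D_l$ are diagonal with positive diagonal entries, satisfies
\[
\widetilde A|_{V'}=A|_{V'}\qquad\text{and}\qquad \widetilde A^T|_V=A^T|_V.
\]
\end{lemma}

\begin{proof}
Call a matrix \emph{elementary} if it is a nonnegative diagonal matrix, or if it has the form $I+yE_{ab}$ with $a\neq b$ and $y>0$, where $E_{ab}$ is a matrix unit. We factor $A$ into elementary matrices, show that the factorization has enough free parameters, and then deform it.

\smallskip
\emph{The factorization.} For $u=\big((x_a)_a,(y_{ab})_{a\neq b}\big)\in\R^{q^2}$, put
\[
\Theta(u)=\diag(e^{x_a})\prod_{a\neq b}(I+y_{ab}E_{ab}),
\]
with the factors in a fixed order. This map is a local diffeomorphism at $0$. So for small $\theta>0$ the matrix $S=I+\theta J$ equals $\Theta(u_0)$, where $d\Theta$ is invertible at $u_0$ and the coordinates $y_{ab}=\theta+O(\theta^2)$ of $u_0$ are positive.

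Fix such a $\theta$ for which $A_1=S^{-1}AS^{-1}$ has positive entries. Since $S^{-1}-I$ is a multiple of $J$, multiplication by $S^{-1}$ on either side preserves equalities between rows and equalities between columns. Hence $A_1$ also has at most $Q$ distinct rows and at most $Q$ distinct columns.

We claim that $A_1$ is a product of elementary matrices. Regard the coordinates of $v\in\R^q$ as the contents of $q$ registers. Elementary matrices allow us to erase a register, and to add a positive multiple of one register to another. For each class of equal columns of $A_1$, collect the sum of the corresponding coordinates in one of their registers, and erase the others. This leaves at least $Q$ empty registers. The distinct rows of $A_1$, applied to $v$, are positive combinations of the sums just formed. Compute them in empty registers, and erase the sums. Since there is an empty register, we can now move each result to one of the positions where it occurs in $A_1v$. Copying it to the other such positions proves the claim.

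\smallskip
\emph{The free parameters.} Consider the linear map $\Psi(B)=(B|_{V'},B^T|_V)$ on $q\times q$ matrices, and let $\mathcal L$ be its image. We show that the map
\begin{equation}\label{submersion}
(u,u')\longmapsto\Psi\big(\Theta(u)A_1\Theta(u')\big)\in\mathcal L,
\end{equation}
which takes the value $\Psi(A)$ at $(u_0,u_0)$, is a submersion there.

The image of the derivative of $\Theta(u)A_1\Theta(u')$ at this point consists of all matrices $\xi A+A\xi'$, with $\xi$ and $\xi'$ arbitrary. These are the matrices whose bilinear form vanishes on $\ker A^T\times\ker A$. By hypothesis, there are a projection $\rho$ onto $\ker A^T$ that annihilates $V$, and a projection $\rho'$ onto $\ker A$ that annihilates $V'$. For any $B$, the matrix $B-\rho^TB\rho'$ vanishes on $\ker A^T\times\ker A$ and has the same image under $\Psi$ as $B$. So the derivative of \eqref{submersion} is surjective.

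\smallskip
\emph{The deformation.} Write $\Theta(u)A_1\Theta(u')$ as a product of elementary matrices, for $(u,u')$ near $(u_0,u_0)$. In each diagonal factor, replace the zero diagonal entries by $\tau$. Replace each factor $I+yE_{ab}$ by $D\Pi_\tau D^{-1}$, where $D$ is diagonal with $D_{aa}=y/\tau$, $D_{bb}=\tau$, and all other diagonal entries equal to $1$.

The $(a,b)$ entry of $\tau^2DJD^{-1}$ is $y$. Every other entry is a positive integer power of $\tau$ times an integer power of $y$. Hence the new product $\widetilde A(u,u',\tau)$ extends smoothly across $\tau=0$, where it equals $\Theta(u)A_1\Theta(u')$. For $\tau>0$ it has the required form, with $r$ independent of $\tau$. Since \eqref{submersion} is a submersion, the implicit function theorem solves
\[
\Psi\big(\widetilde A(u,u',\tau)\big)=\Psi(A)
\]
near $(u_0,u_0)$ for all small $\tau$.
\end{proof}

\subsection{Replacing edges by paths}

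\begin{proposition}\label{transfer}
Suppose that a model on $G$, with at most $Q$ states at each vertex, has a faithful family over $Z$. Let $q\geq2Q$. Then there is a subdivision of $G$ on which, for every sufficiently large $K$ and suitable fields, the set of BP fixed points of the $q$-state Potts model with coupling $K$ contains a homeomorphic copy of $Z$.
\end{proposition}

\begin{proof}
Split states until each vertex has exactly $q$ of them. Each matrix $A_{ij}$ then has at most $Q$ distinct rows and at most $Q$ distinct columns. By faithfulness, Lemma~\ref{product} applies to $A_{ij}$, with $V$ and $V'$ the spans of the vectors $X_{i\to j}(t)$ and $X_{j\to i}(t)$, respectively. Use the same small $\tau$ on all edges. Replacing each $A_{ij}$ by the resulting product $\widetilde A_{ij}=D_0\Pi_\tau\cdots\Pi_\tau D_r$, and $A_{ji}$ by its transpose, leaves the family unchanged.

Now replace the edge $ij$ by a path $i=v_0,v_1,\ldots,v_r=j$ whose edges carry $\Pi_\tau$. For $0<l<r$, give $v_l$ the diagonal of $D_l$ as its field. Multiply the field at $i$ by $D_0$ and the field at $j$ by $D_r$. Define
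\[
m_{v_l\to v_{l-1}}=\Pi_\tau D_l\cdots\Pi_\tau D_rX_{j\to i},\qquad
m_{v_{l-1}\to v_l}=\Pi_\tau D_{l-1}\cdots\Pi_\tau D_0X_{i\to j}.
\]
The message entering $i$ from this path is $D_0^{-1}m_{j\to i}$, and its factor $D_0^{-1}$ cancels the factor $D_0$ in the field. So, when all edges have been replaced, the beliefs at the old vertices are unchanged. The cavity vectors at the two ends of the path are $D_0X_{i\to j}$ and $D_rX_{j\to i}$. It follows that the new messages form a family over $Z$.

Rescaling an edge matrix does not affect \eqref{bp}. We therefore obtain fixed points of the Potts model with coupling $\log(1+\tau^{-2})$, and this coupling takes all sufficiently large values as $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{potts}]
In Example~\ref{clock}, all cavity vectors have the same five coordinate functions, so $|\mathcal C_\alpha|=5$ for every arc. Each vertex has degree four. Lemma~\ref{padding} therefore gives a faithful family over the circle with $Q=5+2\cdot4\cdot5=45$ states at each vertex. Proposition~\ref{transfer} applies for every $q\geq90$, which proves the first assertion.

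For the second, the stochastic model in the proof of Theorem~\ref{universal} has a normalized family over $Z$, by Example~\ref{ex_stochastic}. We apply Lemma~\ref{padding} and Proposition~\ref{transfer} to this family.
\end{proof}

\end{document}
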